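\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\KO}{\mathcal{O}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Baire}{{}^\omega\omega}
\newcommand{\Cantor}{{}^\omega2}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\cof}{cofin}
\DeclareMathOperator{\non}{non}

\title{Lowness for $\Sigma^1_1$-genericity\\ and the cofinality of the meager sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

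\begin{document}
\maketitle

\begin{abstract}
Greenberg and Monin left open whether an oracle that is low for $\Sigma^1_1$-genericity must be hyperarithmetic. We show that it need not be: there is a perfect set of such oracles. Consequently the Posner--Robinson theorem fails for $\Sigma^1_1$-generic reals. The proof applies the analogy between cardinal characteristics and highness properties to the functions with a finite-change approximation. It also gives a combinatorial characterization of the low oracles, and places them strictly between the traceable and the dominated ones.
\end{abstract}

\section{Introduction}

One can enlarge a universe of reals without changing what it means to be generic over it. In set theory, Sacks forcing adds a real, and yet every meager set of the extension is covered by a meager set coded in the ground model. In computability theory the same phenomenon is called lowness. An oracle $A$ is \emph{low} for a genericity notion if every generic real is generic relative to $A$.

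Whether there are nontrivial low oracles depends on the notion. Stephan and Yu \cite{SY} found noncomputable oracles that are low for weak 1-genericity. On the other hand, only the computable sets are low for 1-genericity \cite{Yu}. The latter fact is tied to the theorem of Posner and Robinson \cite{PR}, in the form that each noncomputable set joins some 1-generic above $\emptyset'$.

Greenberg and Monin \cite{GM} studied these matters in higher computability. A real $G$ is \emph{$\Sigma^1_1$-generic} if for each $\Sigma^1_1$ set $S$ of strings, some initial segment of $G$ is in $S$ or has no extension in $S$. These reals are the $\Delta^1_1$-generics that preserve $\ck$, so they are to category what the $\Pi^1_1$-randoms are to measure. Greenberg and Monin proved that only hyperarithmetic oracles are low for $\Pi^1_1$-randomness, and that every other oracle joins some $\Pi^1_1$-random above Kleene's $\KO$ in the hyperdegrees. They left open whether lowness for $\Sigma^1_1$-genericity is trivial as well; see also the survey Ref.~\cite{Monin}. We show that here category and measure part ways.

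\begin{theorem}\label{thm:main}
There is a perfect set of non-hyperarithmetic oracles that are low for $\Sigma^1_1$-genericity, and there is such an oracle computable in $\KO$. Each of these oracles $A$ satisfies $\omega_1^{A\oplus G}=\ck$ for every $\Sigma^1_1$-generic $G$.
\end{theorem}

Our guide is the analogy between cardinal characteristics and highness properties, due to Rupprecht \cite{Rup} and developed by Brendle, Brooke-Taylor, Ng and Nies \cite{BBNN}. It matches non-lowness for genericity with the cofinality of the meager sets, and so it suggests looking for a version of a Sacks real.

The obvious effectivization uses hyperarithmetic functions and trees. Chong, Nies and Yu \cite{CNY} obtained $\Delta^1_1$-traceable oracles in this way. Kjos-Hanssen, Nies, Stephan and Yu \cite{KNSY} and Kihara \cite{Kihara} separated further properties at that level. However, we will see that a generic real for hyperarithmetic Sacks forcing is \emph{not} low for $\Sigma^1_1$-genericity. We therefore run the analogy over a larger ground model, the finite-change functions of Bienvenu, Greenberg and Monin \cite{BGM}. The analog of the cofinality of the meager sets then describes lowness for $\Sigma^1_1$-genericity exactly (Theorem~\ref{thm:char}), and Sacks forcing with finite-change trees produces the examples.

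\section{Three cardinal characteristics}\label{s:card}

As in Ref.~\cite{BBNN}, the domination number $\frd(R)$ of a relation $R\subseteq X\times Y$ is the least size of a subset of $Y$ that contains an $R$-bound for each member of $X$. We need three relations with $X=\Baire$.
\begin{itemize}
\item A function $g$ \emph{dominates} $f$ if $f(n)\le g(n)$ for almost all $n$.
\item A pair of functions $(g,h)$ \emph{guesses} $f$ if for each $m$ there is $n\in[m,h(m)]$ with $f(n)=g(n)$.
\item A \emph{trace} is a sequence $V$ of finite sets with $|V(n)|\le 2^n$. It \emph{traces} $f$ if $f(n)\in V(n)$ for all $n$.
\end{itemize}

Two standard transformations connect them.
\begin{itemize}
\item[(T1)] If $(g,h)$ guesses $n\mapsto\max_{m\le n}f(m)$, then $f(m)\le\max_{n\le h(m)}g(n)$ for all $m$.
\item[(T2)] Divide $\omega$ into consecutive intervals $J_i$ of length $2^i$, and suppose $V$ traces $i\mapsto f\res J_i$. At the $k$-th point of $J_i$, let $g$ take the value proposed by the $k$-th member of $V(i)$, if any. Let $h(i)=\max J_i$. Then $(g,h)$ guesses $f$.
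\end{itemize}

The domination number of the first relation is $\frd$. For the second it is $\max(\frd,\non(\calM))=\cof(\calM)$, and for the third it is $\cof(\calN)$. These identifications rest on theorems of Bartoszy\'nski, Miller and Fremlin. Thus
\[
\frd\le\cof(\calM)\le\cof(\calN)\le 2^{\aleph_0}.
\]
Each inequality can be strict: the first in the random model, the second after forcing with suitable finitely branching trees, and the third in the Sacks model. See Ref.~\cite{BJ}, Chapters~2 and~7. We will use these facts only as a plan for the constructions.

\section{Lowness properties corresponding to the characteristics}

\subsection{Background on higher computability}

For $s\le\omega_1^A$ let $\KO^A_s$ be the set of notations in $\KO^A$ for ordinals less than $s$. These sets increase with $s$, the map $s\mapsto\KO^A_s$ is continuous, and its last value is $\KO^A$. We use the following classical facts; see Refs.~\cite{Sacks,CY}.
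\begin{itemize}
\item[(F1)] Each $\Pi^1_1(A)$ set of numbers is many-one reducible to $\KO^A$. Each $\Pi^1_1(A)$ relation on $\omega$ has a $\Pi^1_1(A)$ uniformization, and a total function with $\Pi^1_1(A)$ graph is $\Delta^1_1(A)$. For $s<\omega_1^A$ the set $\KO^A_s$ is $\Delta^1_1(A)$, uniformly in a notation for $s$. We have $\omega_1^A>\ck$ iff $\KO\in\Delta^1_1(A)$.
\item[(F2)] The order types in a $\Sigma^1_1$ class of well-orderings of $\omega$ are bounded below $\ck$. If $\omega_1^A=\ck$ and $A$ is in a $\Pi^1_1$ class, then $A$ is in a $\Delta^1_1$ subclass of it.
\item[(F3)] Given a hyperarithmetic perfect tree $P\subseteq 2^{<\omega}$ and a $\Delta^1_1$ class $\calC$, there is a hyperarithmetic perfect tree $R\subseteq P$ with $[R]\subseteq\calC$ or $[R]\cap\calC=\emptyset$.
\end{itemize}
Fact (F3) underlies the forcing of Gandy and Sacks \cite{GS}. It follows from the effective Baire property of $\calC$ in the space $[P]$.

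A real is \emph{$\Delta^1_1(A)$-generic} if it has an initial segment in each dense $\Delta^1_1(A)$ set of strings. We quote the following in relativized form.

\begin{theorem}[Ref.~\cite{GM}]\label{thm:GM}
$G$ is $\Sigma^1_1(A)$-generic iff $G$ is $\Delta^1_1(A)$-generic and $\omega_1^{A\oplus G}=\omega_1^A$.
\end{theorem}

The next lemma is a standard use of admissibility. Arguments of this kind are central to Ref.~\cite{BGM}.

\begin{lemma}\label{lem:reflect}
Suppose $\omega_1^{A\oplus Y}=\omega_1^A$. A $\Pi^0_1(Y)$ class that contains $\KO^A$ contains $\KO^A_s$ for unboundedly many $s<\omega_1^A$.
\end{lemma}

\begin{proof}
Write the class as $[R]$ for a tree $R\le_TY$, and let $s_0<\omega_1^A$. Let $s_{k+1}$ be the least $t>s_k$ with $\KO^A_t\res k\in R$. It exists since $\KO^A_t\res k=\KO^A\res k$ for all large $t<\omega_1^A$. This is a $\Sigma_1$ recursion in the admissible set $L_{\omega_1^A}[A\oplus Y]$, so $s=\sup_ks_k<\omega_1^A$. Then $\KO^A_s=\lim_k\KO^A_{s_k}$ is a path of $R$.
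\end{proof}

\subsection{Finite-change functions}

We identify finite objects with their codes.

\begin{definition}\label{def:FC}
A function $f$ is in $\FC(A)$ if there are a computable function $p$ and a $\Sigma^1_1(A)$ set $S\subseteq\omega\times\omega$, with all sections $S_n$ nonempty, such that $f(n)=p(\min S_n)$. We write $\FC$ for $\FC(\emptyset)$.
\end{definition}

While the complement of $S$ is being enumerated, the apparent value of $f(n)$ changes only finitely often. Clearly $\FC(A)$ contains $\FC$ and all $\Delta^1_1(A)$ functions. The following description is more convenient for constructions.

\begin{lemma}\label{lem:functional}
$f\in\FC(A)$ iff $f=\Phi(\KO^A)$ for a Turing functional $\Phi$ such that $\Phi(\KO^A_s)$ is total for all $s\le\omega_1^A$.
\end{lemma}

\begin{proof}
($\Rightarrow$): Take a computable $r$ such that $k\notin S_n$ iff $r(n,k)\in\KO^A$. Let $\Phi(X)(n)=p(k)$ for the least $k$ with $r(n,k)\notin X$. This is defined whenever $X\subseteq\KO^A$.

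($\Leftarrow$): We let computations with a string $\sigma$ as the oracle run for $|\sigma|$ steps. Let $W_n$ consist of the pairs $\langle\sigma,\Phi(\sigma)(n)\rangle$, where $\sigma$ is a minimal string making this computation halt and $\sigma\prec\KO^A_s$ for some $s<\omega_1^A$. The sets $W_n$ are uniformly $\Pi^1_1(A)$. They are finite because $\{\KO^A_s:s\le\omega_1^A\}$ is compact.

One of the strings occurring in $W_n$ is an initial segment of $\KO^A$. Since $\KO^A_s\subseteq\KO^A$, it is the lexicographically greatest one. So $f(n)$ can be computed from the canonical index of $W_n$. Writing $D_m$ for the finite set with canonical index $m$, that index is the least member of the $\Sigma^1_1(A)$ set $\{k:\forall m>k\ D_m\not\subseteq W_n\}$.
\end{proof}

Hence $\FC(A)$ contains the characteristic function of each $\Pi^1_1(A)$ set. It is also closed under every Turing functional that is total on all tuples of functions. This covers composition, primitive recursion, and the transformations (T1) and (T2). We will use this closure without comment. An unbounded search is allowed provided it also succeeds at the earlier stages:

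\begin{lemma}\label{lem:halt}
\begin{itemize}
\item[(a)] A computation that halts with oracle $\KO_s$ for all sufficiently large $s<\ck$ also halts with oracle $\KO$.
\item[(b)] If $\Phi(\KO_s)$ is total for all sufficiently large $s<\ck$, then $\Phi(\KO)$ is total and belongs to $\FC$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem:reflect} to the $\Pi^0_1$ class of oracles on which the computation diverges. For (b), totality follows from (a). Choose $a\in\KO$ such that $\Phi(\KO_s)$ is total whenever $a\in\KO_s$. Modify $\Phi$ to output $0$ on oracles that omit $a$, and apply Lemma~\ref{lem:functional}.
\end{proof}

We now insert $\FC$ into the scheme of Ref.~\cite{BBNN}. It is convenient to name the complements of the resulting highness properties.

\begin{definition}
An oracle $A$ is \emph{FC-dominated} if each $f\in\FC(A)$ is dominated by a function in $\FC$. It is \emph{FC-guessable} if each $f\in\FC(A)$ is guessed by a pair of functions in $\FC$. It is \emph{FC-traceable} if each $f\in\FC(A)$ has a trace in $\FC$.
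\end{definition}

By (T2) and (T1), FC-traceable implies FC-guessable, which implies FC-dominated.

\subsection{Generic reals}

Let $u\colon\omega\to2^{<\omega}$. We say that $G$ \emph{meets $u$ at $n$} if $(G\res n)*u(n)\prec G$, and that $G$ \emph{meets} $u$ if it does so at some $n$. The link between $\Sigma^1_1$-genericity and finite-change dense sets comes from Ref.~\cite{GM}. We prove the version that we need.

\begin{lemma}\label{lem:gen}
$G$ is $\Sigma^1_1(A)$-generic iff $G$ meets every $u\in\FC(A)$.
\end{lemma}

\begin{proof}
($\Rightarrow$): Write $u=\Phi(\KO^A)$ as in Lemma~\ref{lem:functional}, and suppose $G$ does not meet $u$. Consider the oracles $X$ for which there is no $n$ such that $\Phi(X)(n)$ halts and $(G\res n)*\Phi(X)(n)\prec G$. They form a $\Pi^0_1(G)$ class containing $\KO^A$. By Theorem~\ref{thm:GM} and Lemma~\ref{lem:reflect}, the class contains some $\KO^A_s$ with $s<\omega_1^A$. Then $u'=\Phi(\KO^A_s)$ is total and $\Delta^1_1(A)$, and $G$ misses the dense set $\{\sigma*u'(|\sigma|):\sigma\in2^{<\omega}\}$. This is a contradiction.

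($\Leftarrow$): First let $F\in\FC(A)$ map each string to an extension of it. By treating the strings $\sigma$ of length $n$ one after the other, we obtain $u\in\FC(A)$ such that each $\sigma*u(n)$ extends a value of $F$. So $G$ extends a value of $F$.

Now let $S$ be a $\Sigma^1_1(A)$ set of strings. Let $E$ be the $\Pi^1_1(A)$ set of strings with no extension in $S$. Let $\psi$ be a partial $\Pi^1_1(A)$ function that chooses an extension of $\sigma$ in $E$ whenever there is one. The least member of the $\Sigma^1_1(A)$ set $\{k:\neg\exists m\ge k\ \psi(\sigma)=m\}$ is $\psi(\sigma)+1$ if $\psi(\sigma)$ is defined, and $0$ otherwise. So $\FC(A)$ contains the function $F$ that agrees with $\psi$ on its domain and is the identity elsewhere.

Take $\sigma$ with $F(\sigma)\prec G$. If $F(\sigma)\in E$ we are done. Otherwise $\sigma\prec G$ and $S$ is dense above $\sigma$. Let $F'(\rho)$ be the least extension of $\rho$ that is in $S$ or is incomparable with $\sigma$. Then $F'\in\FC(A)$ by Definition~\ref{def:FC}. So $G$ extends a value of $F'$, and this value is in $S$.
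\end{proof}

\section{The diagram in higher computability theory}

Fig.~\ref{fig} summarizes our results. Arrows denote containment, and Section~\ref{s:sep} shows that all of them are proper. In this section we verify the two equalities and the arrow leading to lowness for $\Delta^1_1$-genericity.

\begin{figure}[htbp]
\[
\xymatrix@C=1.3em{
\text{hyperarithmetic}\ar[d] & & \\
\text{FC-traceable}\ar[r] & \text{FC-guessable}\ar[r]\ar@{=}[d] & \text{FC-dominated}\\
\txt{joins no $\Sigma^1_1$-generic\\ above $\KO$}\ar@{=}[r] & \txt{low for\\ $\Sigma^1_1$-genericity}\ar[r] & \txt{low for\\ $\Delta^1_1$-genericity}
}
\]
\caption{The middle row corresponds to $\cof(\calN)$, $\cof(\calM)$ and $\frd$.}
\label{fig}
\end{figure}

Our contribution in the next theorem is condition (iii). The equivalence of (i) and (ii) is a short consequence of Theorem~\ref{thm:GM} and a coding argument in the style of Posner and Robinson. For earlier connections between higher lowness and cupping see Refs.~\cite{CNY,GM}.

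\begin{theorem}\label{thm:char}
For each oracle $A$, these conditions are equivalent.
\begin{itemize}
\item[(i)] $A$ is low for $\Sigma^1_1$-genericity.
\item[(ii)] $\omega_1^{A\oplus G}=\ck$ for every $\Sigma^1_1$-generic $G$.
\item[(iii)] $A$ is FC-guessable.
\end{itemize}
\end{theorem}

\begin{proof}
(iii) $\Rightarrow$ (i): Let $G$ be $\Sigma^1_1$-generic and $u\in\FC(A)$. By Lemma~\ref{lem:gen} it suffices to show that $G$ meets $u$. By (T1) there is $d\in\FC$ with $d(n)\ge n+|u(n)|$ for all $n$. Define $t\in\FC$ by $t(0)=0$ and $t(i+1)=\max\{t(i)+1,d(t(i))\}$. The function $i\mapsto u(t(i))$ is in $\FC(A)$, so it is guessed by a pair $(g,h)$ from $\FC$.

Let $y\in\Cantor$ carry the string $g(i)$ on the interval $[t(i),t(i+1))$, cut off or padded with zeros to fit. Let $v(n)$ be the part of $y$ on $[n,t(h(n)+1))$. Then $v\in\FC$, so $G$ meets $v$ at some $n$. Take $i\in[n,h(n)]$ with $g(i)=u(t(i))$. This string was not cut off, and $G$ agrees with $y$ on $[t(i),t(i+1))$. So $G$ meets $u$ at $t(i)$.

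(i) $\Rightarrow$ (iii): Suppose $f\in\FC(A)$ is guessed by no pair from $\FC$. Let
\[
u(m)=1*0^{f(m)+1}*1.
\]
Then $u\in\FC(A)$. We build a $\Sigma^1_1$-generic that does not meet $u$.

For $v\in\FC$, the \emph{$v$-block at $n$} is the string $1*v(n+1)*1$, written starting at position $n$. Call it \emph{clean} if there is no $m$ such that it contains a whole copy of $u(m)$ starting at position $m$. We claim that the $v$-block at $n$ is clean for infinitely many $n$.

Suppose no $v$-block at $n\ge n_0$ is clean. Let $t(0)=n_0$, and let $t(i+1)$ be the first position after the $v$-block at $t(i)$. Put $g(m)=k$ if one of these blocks contains $1*0^{k+1}*1$ starting at $m$, and $g(m)=0$ if there is no such $k$. Put $h(m)=t(m+1)$. Then $g,h\in\FC$, and $g$ agrees with $f$ somewhere in each $[t(m),t(m+1))$. So $(g,h)$ guesses $f$, and the claim follows.

List the countably many $v\in\FC$. For each in turn, extend the part of $G$ built so far by ones until a position with a clean $v$-block is reached, and append that block. Then $G$ meets each $v$, so it is $\Sigma^1_1$-generic. Each piece of $G$ begins and ends with $1$, while $u(m)$ contains a zero and has no two adjacent ones. So a copy of $u(m)$ at position $m$ would lie inside a single block, which is impossible. By Lemma~\ref{lem:gen}, $G$ is not $\Sigma^1_1(A)$-generic.

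(i) $\Rightarrow$ (ii): A finite extension construction gives a $\Sigma^1_1$-generic computable in $\KO$. No $\Delta^1_1(A)$ real is $\Sigma^1_1(A)$-generic. So $\KO\notin\Delta^1_1(A)$, that is, $\omega_1^A=\ck$. Now apply Theorem~\ref{thm:GM}.

(ii) $\Rightarrow$ (i): By Theorem~\ref{thm:GM} it suffices to show that each $\Sigma^1_1$-generic $H$ is $\Delta^1_1(A)$-generic. Suppose $H$ misses a dense $\Delta^1_1(A)$ set. There are a real $y$ and a partition of $\omega$ into consecutive finite intervals $I_j$, both $\Delta^1_1(A)$, such that any real agreeing with $y$ on some $I_j$ has an initial segment in that set. Thus $H\res I_j\ne y\res I_j$ for all $j$.

We build $G$ by copying $H$ or $y$ on each interval. At step $e$, copy $H$ until the $e$-th $\Sigma^1_1$ set of strings is met or avoided. This happens because finite variants of $H$ are $\Sigma^1_1$-generic. Go on copying $H$ up to an interval $I_j$ with $j\equiv\KO(e)\pmod 2$, and copy $y$ on that interval. The resulting $G$ is $\Sigma^1_1$-generic. We can read $\KO$ off the set $\{j:G\res I_j=y\res I_j\}$. So $\KO\in\Delta^1_1(A\oplus G)$, contrary to (ii).
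\end{proof}

The proof of (iii) $\Rightarrow$ (i) works equally well with $\Delta^1_1$ functions in place of finite-change ones, where the counterpart of Lemma~\ref{lem:gen} is immediate. It then shows:
\begin{itemize}
\item[($*$)] If each $\Delta^1_1(A)$ function is guessed by a hyperarithmetic pair, then $A$ is low for $\Delta^1_1$-genericity.
\end{itemize}

\begin{proposition}
Lowness for $\Sigma^1_1$-genericity implies lowness for $\Delta^1_1$-genericity.
\end{proposition}

\begin{proof}
Let $A$ be low for $\Sigma^1_1$-genericity and let $f$ be $\Delta^1_1(A)$. By Theorem~\ref{thm:char}, $\omega_1^f=\ck$, and $f$ is guessed by a pair $\Phi(\KO)$ with $\Phi$ as in Lemma~\ref{lem:functional}. A failure to guess $f$ is witnessed by finitely many values. So the oracles $X$ for which $\Phi(X)$ exhibits no such failure form a $\Pi^0_1(f)$ class. By Lemma~\ref{lem:reflect}, $f$ is guessed by $\Phi(\KO_s)$ for some $s<\ck$. Now use ($*$).
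\end{proof}

\section{Separating the properties}\label{s:sep}

We proceed in two steps. First we define a map $x\mapsto A_x$ such that, for suitable $x$, the $\Pi^1_1$ facts about $A_x$ can be read off from $x$ and $\KO$. Then we choose $x$ by imitating the three models mentioned in Section~\ref{s:card}.

\subsection{A scheme of perfect trees}

Fix a computable function $b\ge2$. Let $\Seq$ be the tree of finite sequences $\sigma$ with $\sigma(j)<b(j)$ for all $j<|\sigma|$. Let $(\calB_j)_{j\in\omega}$ be a standard enumeration of the $\Pi^1_1$ subclasses of $\Cantor$, in which each class occurs infinitely often.

A \emph{label} is a finite sequence whose $j$-th entry is a pair $(i,c)$ with $i<b(j)$ and $c<2$. To some labels $\eta$ we assign a hyperarithmetic perfect tree $Q_\eta\subseteq2^{<\omega}$. Let $Q_\emptyset=2^{<\omega}$. Suppose $Q_\eta$ is defined and $|\eta|=j$. Let $\nu_0,\dots,\nu_{b(j)-1}$ be the leftmost nodes on the first level of $Q_\eta$ that has at least $b(j)$ nodes.
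\begin{itemize}
\item $Q_{\eta*(i,0)}$ consists of the nodes of $Q_\eta$ comparable with $\nu_i$.
\item $Q_{\eta*(i,1)}$ is a hyperarithmetic perfect tree $R\subseteq Q_{\eta*(i,0)}$ with $[R]\subseteq\calB_j$, if there is one. Otherwise it is undefined.
\end{itemize}
The requirements on a $\Delta^1_1$ index for $R$ are $\Pi^1_1$. By uniformization we can therefore make the choices so that an index for $Q_\eta$ is given by a partial $\Pi^1_1$ function of $\eta$. Fix a computable $r$ such that $Q_\eta$ is defined iff $r(\eta)\in\KO$.

For an oracle $X$ and $\sigma\in\Seq$ we compute a label $\eta^X(\sigma)$. Let $\eta^X(\emptyset)=\emptyset$, and
\[
\eta^X(\sigma*i)=\eta^X(\sigma)*(i,c),\quad\text{where $c=1$ iff }r\bigl(\eta^X(\sigma)*(i,1)\bigr)\in X.
\]
Let $s\le\ck$. Since $\KO_s\subseteq\KO$, the tree
\[
P^s_\sigma=Q_{\eta^{\KO_s}(\sigma)}
\]
is defined for every $\sigma$. As $\sigma$ grows these trees shrink and their stems get longer, and incomparable $\sigma$ give incomparable stems. So for $x\in[\Seq]$ there is a unique real $A^s_x\in\bigcap_n[P^s_{x\res n}]$, and $x\mapsto A^s_x$ is a continuous injection. If $s<\ck$, the whole family $(P^s_\sigma)_{\sigma\in\Seq}$ is hyperarithmetic by (F1).

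For $j<|\sigma|$, we say that $\sigma$ \emph{accepts $j$ at $s$} if the $j$-th entry of $\eta^{\KO_s}(\sigma)$ has $c=1$, and that $\sigma$ \emph{rejects $j$ at $s$} otherwise. A path $x$ accepts or rejects as its initial segments do. When $s=\ck$ we omit it from the notation and the terminology. The construction ensures the following.
\begin{itemize}
\item[(A)] If $\sigma$ accepts $j$ at $s$, then $[P^s_\sigma]\subseteq\calB_j$.
\item[(R)] If $\sigma$ rejects $j$, there is no hyperarithmetic perfect $R\subseteq P_\sigma$ with $[R]\subseteq\calB_j$.
\end{itemize}
Note that (A) holds at every stage, whereas (R) concerns only the last one.

\begin{lemma}\label{lem:scheme}
Let $x\in[\Seq]$.
\begin{itemize}
\item[(a)] $A_x$ is not hyperarithmetic, and $x\in\FC(A_x)$.
\item[(b)] If $x$ rejects $j$, then $A_x$ lies in no $\Delta^1_1$ subclass of $\calB_j$.
\end{itemize}
\end{lemma}

\begin{proof}
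(a) If $Y$ is hyperarithmetic, then by (R) no index of $\Cantor\setminus\{Y\}$ is rejected. So $A_x\ne Y$ by (A). Next, the set $E$ of labels $\eta$ such that $Q_\eta$ is defined and $A_x\in[Q_\eta]$ is $\Pi^1_1(A_x)$. The string $x\res n$ is the only $\sigma\in\Seq$ of length $n$ with $\eta^{\KO}(\sigma)\in E$. Thus $x$ is obtained from $E$ and $\KO$ by a bounded search.

(b) Let $\calC\subseteq\calB_j$ be $\Delta^1_1$, and let $k>j$ be an index of its complement. By (F3), $P_{x\res(k+1)}$ has a hyperarithmetic perfect subtree whose paths all lie in $\calC$ or all lie in $\calB_k$. The first case is excluded by (R). So, by (R) again, $x$ accepts $k$. Hence $A_x\notin\calC$.
\end{proof}

An \emph{array} is a computable function $a\colon\omega\times\omega\to\omega$. From an index for $a$ we compute a number $z(a)$ such that
\[
\calB_{z(a)}=\bigcup_n\bigcap_k\calB_{a(n,k)}.
\]
With $a$ understood, we say that $\tau\in\Seq$ \emph{gives $n$ the value $k$ at $s$} if, at $s$, it rejects $a(n,k)$ and accepts $a(n,k')$ for all $k'<k$. This value is unique and is inherited by extensions of $\tau$. The relation is uniformly decidable from $\KO_s$. We say that $x$ \emph{respects} $a$ if $x$ accepts $z(a)$, or some initial segment of $x$ gives some $n$ a value.

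\begin{lemma}\label{lem:read}
Suppose $x$ respects every array.
\begin{itemize}
\item[(a)] $\omega_1^{A_x}=\ck$.
\item[(b)] For each $f\in\FC(A_x)$ there are an array $a$ and a computable $p$ such that $x$ rejects $z(a)$, and $f(n)=p(k)$ whenever an initial segment of $x$ gives $n$ the value $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise $\Psi(A_x)$ is a well-ordering of $\omega$ of type $\ck$, for some Turing functional $\Psi$. Choose an array $a$ such that $\calB_{a(n,k)}$ is the class of $A$ for which $\Psi(A)$ is a linear ordering of $\omega$ in which the predecessors of $k$ are well-ordered. Then $\calB_{z(a)}$ is the class of $A$ for which $\Psi(A)$ is a well-ordering of $\omega$.

If some $\sigma\prec x$ accepts $z(a)$, then by (A) and (F2) the types of $\Psi(A)$ for $A\in[P_\sigma]$ are bounded below $\ck$. This is impossible since $A_x\in[P_\sigma]$. So $x$ rejects some $a(n,k)$. The predecessors of $k$ in $\Psi(A_x)$ have some type $\alpha<\ck$. The class of $A$ for which $\Psi(A)$ is a linear ordering of $\omega$ in which the predecessors of $k$ have type $\alpha$ is a $\Delta^1_1$ subclass of $\calB_{a(n,k)}$. It contains $A_x$, contrary to Lemma~\ref{lem:scheme}(b).

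(b) By (a), (F2), (A) and Lemma~\ref{lem:scheme}(b), we have $A_x\in\calB_j$ iff $x$ accepts $j$. Write $f(n)=p(\min\{k:S(A_x,n,k)\})$ with $S$ a $\Sigma^1_1$ relation. Choose $a$ so that $\calB_{a(n,k)}=\{A:\neg S(A,n,k)\}$. Since $f$ is total, $A_x\notin\calB_{z(a)}$. A value given to $n$ along $x$ is the least $k$ with $S(A_x,n,k)$.
\end{proof}

The next lemma is the main point. A single rejection at the last stage guarantees that infinitely many searches succeed at all large earlier stages. This is what Lemma~\ref{lem:halt} asks for.

\begin{lemma}\label{lem:key}
Let $a$ be an array and suppose $\rho$ rejects $z(a)$. The following holds for all sufficiently large $s<\ck$. If $n\in\omega$ and $U\subseteq\Seq$ is a hyperarithmetic perfect tree whose nodes are all comparable with $\rho$, then some node of $U$ gives $n$ a value at $s$.
\end{lemma}

\begin{proof}
The label $\eta^X(\rho)$ depends on finitely many bits of $X$. Hence $P^s_\rho=P_\rho$ for all large $s$. Fix such an $s<\ck$, and suppose the conclusion fails for $n$ and $U$. Then each $x\in[U]$ accepts every $a(n,k)$ at $s$, because otherwise a long initial segment of $x$ would give $n$ the least rejected $k$ as its value. By (A), the perfect set
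\[
K=\{A^s_x:x\in[U]\}\subseteq[P_\rho]
\]
is contained in $\bigcap_k\calB_{a(n,k)}\subseteq\calB_{z(a)}$. The tree of $K$ consists of the initial segments of the stems of the trees $P^s_\tau$ for $\tau\in U$. So it is a hyperarithmetic perfect subtree of $P_\rho$. This contradicts (R).
\end{proof}

\subsection{Forcing with finite-change trees}

A node $\sigma$ of a tree $T\subseteq\Seq$ is \emph{full} if $\sigma*i\in T$ for all $i<b(|\sigma|)$. A nonempty tree is \emph{$b$-perfect} if each of its nodes has a full extension in it. For constant $b=2$ these are the Sacks trees. Forcing with wider hyperarithmetic trees was used to defeat $\Delta^1_1$-traceability in Refs.~\cite{KNSY,Kihara}.

A \emph{condition} is a set $T=\Phi(\KO)$, where $\Phi$ is a Turing functional such that $T^s=\Phi(\KO_s)$ is the characteristic function of a $b$-perfect tree for all sufficiently large $s<\ck$. By Lemma~\ref{lem:halt}, $\Phi(\KO)$ is total. Any finite part of $T$ agrees with $T^s$ for large $s$, so $T$ is a nonempty tree. It is $b$-perfect by Lemma~\ref{lem:halt}(a), applied to the search for a full node above a given one. For $\sigma\in T$, the tree $T|\sigma$ of nodes comparable with $\sigma$ is again a condition.

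\begin{lemma}\label{lem:fusion}
For each condition $T$ and array $a$ there is a condition $T'\subseteq T$ for which one of the following holds.
\begin{itemize}
\item[(1)] Every $x\in[T']$ accepts $z(a)$.
\item[(2)] Along every $x\in[T']$, each $n$ is given a value $k_x(n)$. There is a pair from $\FC$ that guesses all the functions $k_x$. If $b=2$, there is also a trace in $\FC$ that traces all of them.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\rho\in T$ longer than $z(a)$. If $\rho$ accepts $z(a)$, let $T'=T|\rho$. Suppose it rejects $z(a)$. We describe an algorithm, to be run with oracle $\KO_s$. It produces nonempty finite antichains $L_i\subseteq T^s$ and functions $t$, $g$ and $V$.

\emph{Construction.} Let $L_0=\{\rho\}$ and $t(0)=0$. At step $i$, list $L_i$ as $\sigma_0,\dots,\sigma_{l-1}$ and let $t(i+1)=t(i)+l$. For each $m<l$, search for a full node $\tau_m\succeq\sigma_m$ of $T^s$ that gives values at $s$ to both $i$ and $t(i)+m$. Let $g(t(i)+m)$ be the value that $\tau_m$ gives to $t(i)+m$. Let $V(i)$ be the set of values that $\tau_0,\dots,\tau_{l-1}$ give to $i$. Let $L_{i+1}$ consist of all immediate successors of $\tau_0,\dots,\tau_{l-1}$.

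\emph{Verification.} Let $s<\ck$ be so large that $T^s$ is $b$-perfect, $\rho\in T^s$, and Lemma~\ref{lem:key} applies. For each $\sigma\succeq\rho$ in $T^s$, the tree $T^s|\sigma$ is hyperarithmetic and perfect. Applying Lemma~\ref{lem:key} twice and then passing to a full node, we see that each search succeeds. By Lemma~\ref{lem:halt}, the algorithm also runs through all its steps with oracle $\KO$, and the resulting $t$, $g$ and $V$ are in $\FC$.

In any of these runs, the initial segments of members of $\bigcup_iL_i$ form a $b$-perfect tree. It is uniformly computable from the oracle, since $\nu$ belongs to it iff $\nu$ has an extension in $L_{|\nu|}$. So the tree obtained with oracle $\KO$ is a condition $T'\subseteq T$.

Let $x\in[T']$ and $i\in\omega$. Then $x$ extends one of the nodes $\tau_m$ chosen at step $i$ of the run with oracle $\KO$. So $k_x(i)$ is defined and lies in $V(i)$, and $k_x(t(i)+m)=g(t(i)+m)$. Since $i\le t(i)+m<t(i+1)$, the pair $(g,\,i\mapsto t(i+1))$ guesses $k_x$. If $b=2$, then $|V(i)|\le|L_i|=2^i$.
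\end{proof}

\begin{theorem}\label{thm:exist}
\begin{itemize}
\item[(a)] There is a perfect set of non-hyperarithmetic FC-traceable oracles, one of which is computable in $\KO$.
\item[(b)] There is a perfect set of FC-guessable oracles that are not FC-traceable.
\end{itemize}
\end{theorem}

\begin{proof}
Let $b=2$ for (a), and $b(m)=2^m+2$ for (b). List the arrays as $a_0,a_1,\dots$, and for (b) list the traces in $\FC$ as $V_0,V_1,\dots$. We define conditions $T_\nu$ for $\nu\in2^{<\omega}$, starting with $T_\emptyset=\Seq$. Given $T_\nu$ with $|\nu|=e$, apply Lemma~\ref{lem:fusion} to $T_\nu$ and $a_e$ to obtain $T'$. Pick a full node $\sigma$ of $T'$ and distinct $i_0,i_1<b(|\sigma|)$. In case (b), pick them outside $V_e(|\sigma|)$. Let $T_{\nu*c}=T'|(\sigma*i_c)$ for $c<2$.

The set $K=\bigcap_e\bigcup_{|\nu|=e}[T_\nu]$ is perfect, and hence so is $\{A_x:x\in K\}$. Let $x\in K$. Then $x$ respects every array. Given $f\in\FC(A_x)$, take $a$ and $p$ from Lemma~\ref{lem:read}(b). Since $x$ rejects $z(a)$, alternative (2) held when $a$ was treated along $x$, and $f=p\circ k_x$. If $(g,h)$ guesses $k_x$, then $(p\circ g,h)$ guesses $f$. If $V$ traces $k_x$, then $n\mapsto p[V(n)]$ traces $f$. So $A_x$ is FC-guessable, and in case (a) it is FC-traceable. By Lemma~\ref{lem:scheme}(a), $A_x$ is not hyperarithmetic and $x\in\FC(A_x)$. In case (b), no $V_e$ traces $x$.

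Finally, in case (a) the construction is computable in $\KO$. Indeed, $\KO$ can list the arrays, find $\rho$ in Lemma~\ref{lem:fusion}, tell whether it accepts, produce an index of the functional for $T'$, and find a full node. So the leftmost $x\in K$ is computable in $\KO$. The trees $P_\sigma$ are uniformly computable in $\KO$, and therefore $A_x\le_T\KO$.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:exist}(a), (T2) and Theorem~\ref{thm:char}.

\subsection{Random paths and hyperarithmetic Sacks reals}

Two arrows of Fig.~\ref{fig} remain to be shown proper. For the first we follow the random model, where $\frd<\cof(\calM)$.

\begin{proposition}
Let $b=2$. For almost every $x\in\Cantor$, the oracle $A_x$ is FC-dominated but not FC-guessable.
\end{proposition}

\begin{proof}
Fix an array $a$ and a string $\rho$ that rejects $z(a)$. Let $s<\ck$ be large. For each $n$, the paths through $\rho$ along which $n$ gets no value at $s$ form a closed set $C$ with a hyperarithmetic tree. This set is null. Otherwise the strings above which $C$ has positive measure would form a hyperarithmetic perfect tree, contrary to Lemma~\ref{lem:key}.

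Hence with oracle $\KO_s$ we can search for a number $l$ with the following property: outside a set of measure at most $2^{-n}$, for each $x\succ\rho$ the string $x\res l$ gives $n$ a value less than $l$ at $s$. By Lemma~\ref{lem:halt}, the same search with oracle $\KO$ defines a function $n\mapsto l(n)$ in $\FC$. By the Borel--Cantelli lemma, almost every $x\succ\rho$ gives almost every $n$ a value less than $l(n)$.

There are only countably many pairs $(a,\rho)$. So almost every $x$ has this property for all pairs with $\rho\prec x$, and in particular respects every array. For such $x$, Lemma~\ref{lem:read}(b) shows that each $f\in\FC(A_x)$ is dominated by a function of the form $n\mapsto\max_{k\le l(n)}p(k)$, which is in $\FC$.

On the other hand, $n\mapsto x\res n$ is in $\FC(A_x)$. By the Borel--Cantelli lemma again, for almost every $x$ it agrees only finitely often with each member of $\FC$.
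\end{proof}

For the last arrow, let $A$ be sufficiently generic for forcing with hyperarithmetic perfect trees. Chong, Nies and Yu \cite{CNY} showed that each $\Delta^1_1(A)$ function has a hyperarithmetic trace. So $A$ is low for $\Delta^1_1$-genericity by (T2) and ($*$).

\begin{proposition}
A sufficiently generic real for forcing with hyperarithmetic perfect trees is not FC-dominated. In particular, it is not low for $\Sigma^1_1$-genericity.
\end{proposition}

\begin{proof}
Let $(S^e)$ be a standard list of the $\Sigma^1_1$ subsets of $\omega\times\omega$. Write $g_e(n)=\min S^e_n$ when all sections of $S^e$ are nonempty. The functions $g_e$ are closed under composition on the left with strictly increasing computable functions. So a function dominated by a member of $\FC$ is bounded everywhere by some $g_e$.

For non-hyperarithmetic $A$ and $n=\langle e,c\rangle$, let $W^A_n$ be the set of $k$ such that
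\begin{itemize}
\item $c$ is a $\Delta^1_1$ index of a real $Y$ with $Y\res k=A\res k$, and
\item no $i<k$ belongs to $S^e_n$.
\end{itemize}
These sets are finite initial segments of $\omega$, and they are uniformly $\Pi^1_1(A)$. So $f^A(n)=\min(\omega\setminus W^A_n)$ defines a function in $\FC(A)$.

Given a hyperarithmetic perfect tree $P$ and a function $g_e$, let $c$ be an index of the leftmost path $Y$ of $P$, and let $n=\langle e,c\rangle$. Every non-hyperarithmetic $A\in[P]$ that extends $Y\res g_e(n)$ satisfies $f^A(n)>g_e(n)$. A generic $A$ is not hyperarithmetic, so by density no $g_e$ bounds $f^A$.
\end{proof}

\subsection{Final comments}

The analogy does not extend to the measure side in the way one might expect. Although traceability corresponds to $\cof(\calN)$, the oracles of Theorem~\ref{thm:exist}(a) are not low for $\Pi^1_1$-randomness, by the theorem of Greenberg and Monin quoted in the introduction. Our argument for category relies on Lemma~\ref{lem:reflect}, which applies because missing a dense open set is a closed condition.

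We also do not know whether Fremlin's equation $\cof(\calM)=\max(\frd,\non(\calM))$ has an analog here. The usual proof searches for the next point at which two functions agree, and this search may fail at the earlier stages.

\begin{question}
Suppose $A$ is FC-dominated and each function in $\FC(A)$ agrees infinitely often with some function in $\FC$. Is $A$ low for $\Sigma^1_1$-genericity?
\end{question}

\end{document}
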